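\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf A Short Proof that Isoparametric Hypersurfaces are Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cecil and Ryan proved that a compact isoparametric hypersurface
$M^n \subset S^{n+1}$ and its focal submanifolds are tight, and hence taut.
We give a short proof starting from the definition. A covering argument shows that
the normal segments between any two consecutive focal values sweep out the sphere
exactly once. This counts the critical points of a height function. It also makes
each focal submanifold Alexander dual to the next one, which supplies as many
homology classes as there are critical points. Neither M\"{u}nzner's structure
theory nor Bott--Samelson cycles are used.
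\end{abstract}

In response to a question of Kuiper, Cecil and Ryan \cite{CR2} showed that every
compact isoparametric hypersurface in a sphere is tight, and that the same is true
of its focal submanifolds. They compared the number of critical points of a height
function with the sum of the ${\bf Z}_2$-Betti numbers. Both numbers came from the
work of M\"{u}nzner \cite{Mu}--\cite{Mu2}, who determined the spacing and
multiplicities of the focal points, constructed a polynomial having the
hypersurface as a level set, used it to divide the sphere into two disk bundles,
and then computed the cohomology.

A second route was opened by Thorbergsson \cite{Th}. Following Bott and Samelson
\cite{BS}, he built an iterated sphere bundle for each critical point of a distance
function, and showed by means of the Index Theorem that it completes the
descending cell to a cycle. This method reaches further than isoparametric
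hypersurfaces. It underlies the results of Thorbergsson on proper Dupin
hypersurfaces, of Hsiang, Palais and Terng \cite{HPT} in higher codimension, and of
Wiesendorf \cite{W1}--\cite{W2} on general Dupin submanifolds.

The purpose of this paper is to prove the theorem of Cecil and Ryan without either
of these theories. All of the proofs begin with the elementary fact that $M$ is a
sphere bundle over each sheet of its focal set (Lemma \ref{lem} below). From there
we need one covering argument and one line of duality. No cycle is constructed, no
Hessian or index is computed, and nothing is needed about the spacing of the focal
points or about relations among their multiplicities.

Several ingredients have earlier sources. The plan of comparing the two numbers is
that of \cite{CR2}. Lemma \ref{lem} is standard (see Nomizu \cite{Nom} and Cecil
and Ryan \cite{CR1}). The decomposition into disk bundles, and the idea of reading
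the homology from it, are due to M\"{u}nzner; see Grove and Halperin \cite{GH} and
Fang \cite{Fang} for the topology of such decompositions. Hebda \cite{Heb} obtained
decompositions of this kind from a regular first focal locus and a hypothesis on
the fundamental group, and our Proposition \ref{prop} is a result of the same type.
The step which we have not found elsewhere is to decompose the sphere once for
{\em every} pair of consecutive focal values, and to follow the resulting chain of
dualities along a normal geodesic. This is what makes the structure theory
unnecessary.\\

\noindent
{\bf 1. Preliminaries.}\\

\noindent
{\bf 1a. Height functions and homology.}\\

Homology and cohomology have coefficients in ${\bf Z}_2$, and $\beta(X)$ is the sum
of the Betti numbers of $X$. Let $N$ be a compact embedded submanifold of the unit
sphere $S^{n+1} \subset {\bf R}^{n+2}$, with $0 \leq \dim N \leq n$. Normal vectors
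are always taken tangent to the sphere. For $p \in S^{n+1}$, let
$\ell_p(y) = \langle p, y\rangle$. A point $y \in N$ is critical for $\ell_p$
exactly when $p \perp T_yN$, that is, when
\begin{equation}
\label{crit}
p = \cos s \ y + \sin s \ v
\end{equation}
for some $s$ and some unit normal $v$ to $N$ at $y$.

By the Morse inequalities \cite[\S 5]{Mil}, a non-degenerate $\ell_p$ has at least
$\beta(N)$ critical points. One calls $N$ {\em tight} if equality always holds.
Since distance functions on the sphere are monotone functions of height functions,
this is the same as saying that $N$ is {\em taut}. If $\ell_p$ is non-degenerate,
then by compactness and the implicit function theorem all nearby height functions
have the same number of critical points. So $N$ is tight provided that $\ell_p$ has
at most $\beta(N)$ critical points for a dense set of $p$.

We will use Alexander and Poincar\'{e} duality \cite[Chapter 6]{Sp} in the form
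\begin{displaymath}
\widetilde{H}_q(S^{n+1} - N) \cong \widetilde{H}^{n-q}(N), \qquad
H^k(N) \cong H_{\dim N - k}(N).
\end{displaymath}
Summing the first of these over $q$ gives $\beta(S^{n+1} - N) = \beta(N)$.\\

\noindent
{\bf 1b. The focal maps.}\\

Let $M^n \subset S^{n+1}$, $n \geq 1$, be a compact embedded hypersurface which is
{\em isoparametric}, meaning that its principal curvatures are constant. Let $g$ be
the number of distinct ones. We assume that $M$ is connected, since otherwise each
component can be treated separately. As $M$ separates the sphere, it has a field of
unit normals $\xi$, with shape operator $A = -d\xi$. Put
\begin{displaymath}
f_t(x) = \cos t \ x + \sin t \ \xi(x), \qquad
\xi_t(x) = -\sin t \ x + \cos t \ \xi(x).
\end{displaymath}
Then
\begin{equation}
\label{add}
f_{t+s} = \cos s \ f_t + \sin s \ \xi_t ,
\end{equation}
and, regarding $T_xM$ as a subspace of ${\bf R}^{n+2}$,
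\begin{equation}
\label{diff}
df_t = \cos t \ I - \sin t \ A : T_xM \rightarrow T_xM .
\end{equation}
This map is invertible unless $\cot t$ is a principal curvature. List these
exceptional {\em focal values} of $t$ in order,
\begin{displaymath}
\cdots < t_{-1} < t_0 < 0 < t_1 < t_2 < \cdots ,
\end{displaymath}
and let $m_i \geq 1$ be the multiplicity of $\cot t_i$. For every $i$,
\begin{equation}
\label{sum}
t_{i+g} = t_i + \pi, \qquad m_{i+1} + \cdots + m_{i+g} = n .
\end{equation}
The sets $F_i = f_{t_i}(M)$ are the {\em focal submanifolds}; we will see that they
are embedded. Since $F_{i+g} = -F_i$, there are only finitely many of them.

\begin{lemma}
\label{lem}
For each $i$, the map $f_{t_i}$ is the composition of a map
$\pi_i : M \rightarrow N_i$ onto a compact connected $(n-m_i)$-manifold with an
immersion $N_i \rightarrow S^{n+1}$, in such a way that $(\pi_i, \xi_{t_i})$ is a
diffeomorphism of $M$ onto the unit normal bundle of $N_i$.
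\end{lemma}

\begin{proof}
Write $t, m, f, \eta$ for $t_i, m_i, f_{t_i}, \xi_{t_i}$. By \eqref{diff}, the space
$\tau(x) = df(T_xM)$ has constant dimension $n-m$ and is orthogonal to $f(x)$ and
$\eta(x)$. Let $\pi_i = (f,\tau)$, and let $N_i$ be its image in the product of
$S^{n+1}$ with the Grassmannian. Note that
\begin{equation}
\label{inv}
x = \cos t \ f(x) - \sin t \ \eta(x).
\end{equation}

By the rank theorem, $M$ is covered by open sets $U$ such that $f$ is a submersion
of $U$ onto a submanifold $P$ of $S^{n+1}$, and then $\tau(x) = T_{f(x)}P$ on $U$.
Thus a component $K$ of a fiber of $f$ is a compact $m$-manifold on which $\tau$ is
constant, and $\eta$ maps $K$ into the unit $m$-sphere orthogonal to $f(K)$ and
$\tau(K)$. By \eqref{inv} this map is an immersion. Its image is therefore open and
closed, so it is the whole sphere.

It follows that $(y,v) \mapsto \cos t \ y - \sin t \ v$ takes the unit normal bundle
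of $P$ onto $\pi_i^{-1}(\widetilde{P}) \subset M$, where
$\widetilde{P} = \{(y, T_yP) \mid y \in P\}$. This map between $n$-manifolds has the
left inverse $(f,\eta)$, so it is a diffeomorphism onto an open subset of $M$. As
$M$ is compact, $\pi_i$ is a quotient map, and hence $\widetilde{P}$ is open in
$N_i$. The submanifolds $\widetilde{P}$ thus make $N_i$ a manifold, immersed by its
projection to $S^{n+1}$, and $(\pi_i,\eta)$ is a diffeomorphism over each of them.
\end{proof}

\noindent
{\bf 2. Consecutive focal submanifolds.}\\

Let $X_i$ be the space obtained from $M \times [t_i, t_{i+1}]$ by collapsing the
fibers of $\pi_i$ at the left end and the fibers of $\pi_{i+1}$ at the right end.
The formula $E(x,t) = f_t(x)$ defines a continuous map on $X_i$.

\begin{proposition}
\label{prop}
For every $i$, the map $E : X_i \rightarrow S^{n+1}$ is a homeomorphism.
\end{proposition}

\begin{proof}
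Cut $X_i$ at the midpoint of the interval. By Lemma \ref{lem}, the maps
$(x,t) \mapsto (\pi_j(x), (t-t_j)\,\xi_{t_j}(x))$, for $j = i, i+1$, identify the
two halves with closed normal disk bundles of $N_i$ and $N_{i+1}$. So $X_i$ is a
compact connected manifold. By \eqref{add}, $E$ is the normal exponential map on
each half, and hence is a local homeomorphism along the two zero sections. At all
other points $dE$ is invertible, because $df_t$ is an automorphism of $T_xM$ and
$\partial E/\partial t = \xi_t$ is a unit vector orthogonal to $T_xM$. Therefore
$E$ is a covering map, and $S^{n+1}$ is simply connected.
\end{proof}

\noindent
Looking at the ends of $X_i$, at the part between them, and at the motion along the
$t$-lines, we obtain for every $i$:\\

\noindent
(i) $F_i$ is an embedded copy of $N_i$.\\

\noindent
(ii) If $p \notin F_i \cup F_{i+1}$, then $f_t(x) = p$ has exactly one solution
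$(x,t)$ with $t_i < t < t_{i+1}$.\\

\noindent
(iii) $S^{n+1} - F_{i+1}$ deformation retracts onto $F_i$. Also, since
$M = E(M \times \{0\})$, the set $S^{n+1} - M$ deformation retracts onto the
disjoint union $F_0 \cup F_1$.\\

\noindent
We can now prove the theorem of Cecil and Ryan.

\begin{theorem}
\label{thm}
Let $M^n \subset S^{n+1}$ be a compact isoparametric hypersurface.\\
(a) $M$ is tight.\\
(b) Every focal submanifold of $M$ is tight.
\end{theorem}

\begin{proof}
Let $p$ lie on none of the $F_i$. Such points are dense in $S^{n+1}$.

By \eqref{crit}, the critical points of $\ell_p$ on $M$ correspond to the solutions
of $f_t(x) = p$ with $t$ taken modulo $2\pi$. The focal values cut
${\bf R}/2\pi{\bf Z}$ into $2g$ intervals, so by (ii) there are $2g$ critical
points. For a critical point $y$ on $F_i$ we have $p \neq \pm y$, so \eqref{crit}
holds for exactly one pair $(s,v)$ with $0 < s < \pi$. By Lemma \ref{lem} and
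\eqref{add}, these critical points correspond to the solutions of $f_t(x) = p$ with
$t_i < t < t_i + \pi$, and by (ii) there are $g$ of them. It remains to show that
$\beta(F_i) \geq g$ and $\beta(M) \geq 2g$.

For $0 < q < n$, statement (iii) and the two duality theorems give
\begin{equation}
\label{shift}
H_q(F_i) \cong H_q(S^{n+1} - F_{i+1}) \cong H^{n-q}(F_{i+1})
\cong H_{q - m_{i+1}}(F_{i+1}).
\end{equation}
Let $q_j = m_{i+1} + \cdots + m_{i+j}$, so that
$0 = q_0 < q_1 < \cdots < q_{g-1} < n$ by \eqref{sum}. Applying \eqref{shift} $j$
times, we get
\begin{displaymath}
H_{q_j}(F_i) \cong H_0(F_{i+j}) \neq 0, \qquad j = 0, \ldots, g-1 .
\end{displaymath}
Thus $\beta(F_i) \geq g$, which proves (b). Finally, by (iii),
\begin{displaymath}
\beta(M) = \beta(S^{n+1} - M) = \beta(F_0) + \beta(F_1) \geq 2g ,
\end{displaymath}
which proves (a).
\end{proof}

\noindent
{\bf Remark:} The Morse inequalities now force $\beta(F_i) = g$ and
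$\beta(M) = 2g$. So $H_q(F_i)$ is ${\bf Z}_2$ for $q = q_0, \ldots, q_{g-1}$ and is
zero otherwise, in agreement with \cite{Mu2}.\\

\noindent
{\bf 3. The focal set and an example.}\\

The proof did not require us to know which of the $F_i$ coincide. To match the
usual description, let $\rho_i$ be the diffeomorphism of $M$ which corresponds under
Lemma \ref{lem} to reversing the unit normals of $F_i$. By \eqref{add},
$f_{t_i+s} \circ \rho_i = f_{t_i-s}$. Hence the rank and the image of $f_t$ are
symmetric in $t$ about $t_i$, and so
\begin{displaymath}
t_{i+1} - t_i = t_i - t_{i-1}, \qquad m_{i+1} = m_{i-1}, \qquad F_{i+1} = F_{i-1}.
\end{displaymath}
This recovers M\"{u}nzner's results that the focal values are $\pi/g$ apart, that
the multiplicities alternate, and that there are just two focal submanifolds. They
are $F_0$ and $F_1$, which are called $M_{\pm 1}$ in \cite{CR2}.\\

\noindent
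{\bf Example:}\\

\noindent
For Cartan's hypersurface $M^3 \subset S^4$ we have $g = 3$ and all $m_i = 1$. The
chain \eqref{shift} reads $H_2(F_0) \cong H_1(F_1) \cong H_0(F_2) = {\bf Z}_2$. Each
focal submanifold therefore has Betti numbers $1,1,1$, as it should, since it is a
Veronese surface. A non-degenerate height function has three critical points on
each of these surfaces and six on $M$.

\end{document}
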